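\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\SO}{\mathcal{O}}
\newcommand{\SD}{\mathcal{D}}
\newcommand{\SE}{\mathcal{E}}
\newcommand{\SM}{\mathcal{M}}
\newcommand{\SP}{\mathcal{P}}
\newcommand{\SQ}{\mathcal{Q}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\PHom}{\mathbb{P}\mathrm{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Quot}{\mathrm{Quot}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\slv}{\operatorname{SL}(V)}
\newcommand{\glv}{\operatorname{GL}(V)}
\newcommand{\too}{\longrightarrow}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
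\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\title[Monomial sheaves and tensors]
{Monomial sheaves and the moduli space of semistable tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G\'omez and Sols showed that semistable tensors on a smooth complex
projective variety have a projective moduli space. We give a short proof
of their theorem. Torsion free sheaves of bounded rank and bounded
maximal slope degenerate, after projection to $\PP^n$, to monomial
subsheaves of one split bundle, and antichains of monomial sheaves are
finite. The resulting comparison between Hilbert functions and Hilbert
polynomials replaces Maruyama's boundedness theorem, the
Le Potier--Simpson estimate, Grothendieck's lemma, and the separate
treatment of limits with torsion.
\end{abstract}

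\maketitle

Throughout, $X$ is a polarized smooth complex projective variety of
dimension $n\geq1$. Semistable torsion free sheaves on $X$ have a
projective moduli space, by the work of Gieseker \cite{Gi}, Maruyama
\cite{Ma1} and Simpson \cite{Si}. A \textit{tensor} is a sheaf $E$ with a
nonzero homomorphism
$$
\varphi:(E^{\otimes s})^{\oplus c}\too(\det E)^{\otimes b}\otimes D_u ,
$$
where $D_u$ moves in a given family of vector bundles. G\'omez and Sols
\cite[Theorem 1.8]{G-S} constructed the moduli space of semistable
tensors, and used it to compactify the moduli spaces of orthogonal and
symplectic bundles. Our aim is a simpler proof of their existence theorem,
in the same generality (theorem \ref{main}).

The proof in \cite{G-S} follows Simpson and Huybrechts--Lehn \cite{H-L1}.
Schmitt \cite{Sch} treated curves with Gieseker's map instead, and there
are extensions to positive characteristic \cite{GLSS} and to singular
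varieties \cite{La1}. Two other methods are available for related
problems. \'Alvarez-C\'onsul and King \cite{A-K} embed undecorated
sheaves in Kronecker modules, and obtain properness by Langton's method.
G\'omez, Fernandez Herrero and Zamora \cite{GFZ} use stacks to obtain
proper good moduli spaces of principal $\rho$-sheaves.

In the constructions by geometric invariant theory (GIT), most of the work
goes into replacing Hilbert polynomials by the numbers $h^0(F(m))$, for a
single $m$. In \cite[\S2]{G-S} this takes Maruyama's boundedness theorem,
the Le Potier--Simpson estimate and Grothendieck's lemma. Each filtration
is split into a bounded part and a very negative part, and a further
argument deals with limits that have torsion. We use instead one
statement (theorem \ref{uniform}). Given a polynomial $H$, for $m$ large
and all torsion free $F$ of bounded rank and bounded maximal slope,
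$$
P_F\prec H\ \Longrightarrow\ h^0(F(m))<H(m),
\qquad
P_F=H\ \Longrightarrow\ F\text{ is $m$-regular}.
$$
The sheaves in the first implication need not form a bounded family, so
filtrations do not have to be split. We apply the statement to the direct
sum of the terms of a filtration to see that semistable tensors are
GIT-semistable, and to the direct sum of the quotients to get the
converse. Torsion is one more destabilizing filtration. Hence we can work
over the whole Quot scheme, and properness is automatic.

The statement follows from a degeneration to monomial sheaves and from
Maclagan's theorem on antichains of monomial ideals \cite{Mac}, which we
also prove. Apart from the foundations of sheaf theory, Quot and Picard
schemes and GIT, we quote only the Grauert--M\"ulich theorem. This is
already the starting point of the usual proofs of boundedness and of the
Le Potier--Simpson estimate \cite[\S3.3]{H-L2}. It confines us to
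characteristic zero, and our value of $m$ is not effective.

What we believe to be new is section \ref{secbound}. The closest results
we know are the bound of Bertone and Roggero \cite{B-R} for the sections
of a sheaf on $\PP^n$ in terms of its splitting type, and Langer's
different short proof of boundedness \cite{La2}. Degeneration to monomial
ideals is familiar from Hilbert schemes \cite{Ha}. The remaining ideas are
borrowed: the reduction to finitely many weights is from
\cite[Lemma 1.4]{G-S}, the GIT setting is that of Gieseker and Schmitt,
and the description of S-equivalence is that of
\cite[Proposition 4.1]{G-S}. No result of \cite{G-S} is assumed.

\medskip
\noindent\textbf{Notation.}
Schemes are locally of finite type over $\CC$. Points are closed, except
for the generic point $\eta$ of $X$. Pullbacks along projections are
omitted. We write $P_F$ for the Hilbert polynomial, and $\mu(F)$,
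$\mu_{\max}(F)$, $\mu_{\min}(F)$ for the slope $\deg F/\rk F$ and the
extreme Harder--Narasimhan slopes. The symbols $\prec$, $\preceq$ compare
polynomials at large arguments. An inequality in parentheses is weak for
``semistable'' and strict for ``stable''. The saturation of $E'\subset E$
is the preimage of the torsion of $E/E'$.

\section{Stability of tensors}
\label{secstab}

Fix a polynomial $P\in\QQ[x]$ of degree $n$, and let $r$ and $d$ be the
rank and degree it determines. Fix integers $s\geq0$, $b$ and $c\geq1$,
and a vector bundle $\SD$ on $X\times R$, with slices $D_u$. The scheme
$R$ is of finite type, as is implicit in \cite{G-S}. Finally fix
$\delta\in\QQ[x]$ with $\delta\succ0$ and $\deg\delta<n$, and put
$$
\theta=(P-s\delta)/r .
$$

\begin{definition}[Tensor]
A family of tensors over $T$ consists of a $T$-flat coherent sheaf $E_T$
on $X\times T$ with Hilbert polynomial $P$, a morphism $u:T\to R$, a line
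bundle $N$ on $T$, and a homomorphism
$$
\varphi:(E_T^{\otimes s})^{\oplus c}\too
(\det E_T)^{\otimes b}\otimes(\mathrm{id}_X\times u)^*\SD\otimes N
$$
which is nonzero on every slice. An isomorphism between two families with
the same $u$ is a pair of isomorphisms $E_T\cong E'_T$, $N\cong N'$
carrying $\varphi$ to $\varphi'$. A tensor $(E,\varphi,u)$ is a family
over a point.
\end{definition}

Determinants are defined by finite locally free resolutions, so $E$ may
have torsion. Replacing $\SD$ by $\SD^{\oplus c}$, we assume $c=1$.
Replacing $\SO_X(1)$, $P(x)$, $\delta(x)$ by $\SO_X(k)$, $P(kx)$,
$\delta(kx)$, we assume that $\SO_X(1)$ is very ample. Neither change
affects the moduli problem.

Consider subsheaves $E_1\subset\dots\subset E_t\subset E$ of ranks $r_i$,
with real weights $\alpha_i\geq0$, and let $|\alpha|=\sum\alpha_i$. For
$v=(v_1,\dots,v_s)\in(E_\eta)^s$ let $\nu_i(v)$ be the number of entries
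lying in $(E_i)_\eta$. Define
$$
\epsilon(E_\bullet,\alpha)=\max_{\varphi(v)\neq0}\sum_i\alpha_i\nu_i(v),
\qquad
Q(E_\bullet,\alpha)=\Big(\sum_i\alpha_ir_i\Big)\theta
+\epsilon(E_\bullet,\alpha)\,\delta .
$$

\begin{definition}[Stability]
A tensor is $\delta$-(semi)stable if
\begin{equation}
\label{stab}
\sum_i\alpha_iP_{E_i}\;(\preceq)\;Q(E_\bullet,\alpha)
\end{equation}
whenever $t\geq1$, $E_1\neq0$, $E_t\neq E$ and all weights are positive.
\end{definition}

In \cite[Definition 1.3]{G-S} the condition is
$\sum\alpha_i(rP_{E_i}-r_iP)+\mu\delta\,(\preceq)\,0$, where
$\mu=s\sum\alpha_ir_i-r\epsilon$. This is (\ref{stab}) multiplied by $r$.
We usually drop $\delta$ from the terminology.

The polynomial $Q$ depends only on the generic fibers of the $E_i$, and
obeys the following \textit{deletion rules}. It is unchanged if we delete
a term of rank or weight zero, or merge equal terms and add their weights.
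It drops by $\alpha_i(r\theta+s\delta)=\alpha_iP$ if we delete a term
$E_i$ of rank $r$.

A \textit{flag} of $E$ is a chain
$0\neq E_1\subsetneq\dots\subsetneq E_t\subsetneq E$, $t\geq1$, with all
$E/E_i$ torsion free. Its ranks increase strictly, so $t\leq r$. It is
enough to test (\ref{stab}) on flags: saturating an unsaturated term
increases the left side and preserves the right side, and afterwards we
can merge equal terms and delete those equal to $E$. A nonzero torsion
subsheaf has $Q=0$, so semistable tensors are torsion free. A flag with
positive weights is \textit{admissible} if it gives equality in
(\ref{stab}).

\begin{lemma}
\label{small}
There is an integer $A\geq1$, depending only on $r$ and $s$, with the
following property. Call a weight vector \emph{small} if it is integral
and $0<|\alpha|\leq A$. For any flag, any nonzero weight vector can be
written as $\alpha=\sum_j\kappa_j\alpha^{(j)}$, with $\kappa_j>0$,
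$\alpha^{(j)}$ small, and
$Q(E_\bullet,\alpha)=\sum_j\kappa_jQ(E_\bullet,\alpha^{(j)})$.
\end{lemma}

\begin{proof}
The function $\epsilon$ is the maximum of a set of linear forms in at most
$r$ variables with coefficients in $\{0,\dots,s\}$, and there are finitely
many such sets. The weights at which a given form is largest make up a
rational polyhedral cone, on which $Q$ is linear. Choose integral
generators for each of these finitely many cones, and let $A$ bound their
sizes.
\end{proof}

Let $\SM_\delta$ and $\SM^s_\delta$ be the functors of isomorphism classes
of families whose slices are semistable and stable, respectively. A scheme
\textit{corepresents} such a functor if it receives a natural
transformation from it which is universal among transformations to schemes.

\begin{theorem}[G\'omez--Sols]
\label{main}
The functor $\SM_\delta$ is corepresented by a scheme $\FM_\delta$, and
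$(E,\varphi,u)\mapsto(\det E,u)$ defines a projective morphism
$\FM_\delta\to\Pic^d(X)\times R$. The points of $\FM_\delta$ are the
S-equivalence classes of semistable tensors. The stable tensors form an
open subscheme $\FM^s_\delta$, which corepresents $\SM^s_\delta$ and whose
points are their isomorphism classes.
\end{theorem}

As in \cite{G-S}, S-equivalent means having the same image in
$\FM_\delta$. Proposition \ref{sequiv} describes this relation
intrinsically.

\section{Boundedness}
\label{secbound}

Let $g=c_1(\SO_X(1))^n$. We quote the following weak form of the
Grauert--M\"ulich theorem; see \cite{Ma2} or
\cite[Theorem 3.1.2 and Corollary 3.1.6]{H-L2}. It is trivial for $n=1$.

\begin{theorem}[Grauert--M\"ulich]
\label{GM}
If $F$ is torsion free and slope-semistable, and $Y\subset X$ is the curve
cut out by $n-1$ general sections of $\SO_X(1)$, then
$\mu_{\max}(F|_Y)\leq\mu(F)+g\rk F$.
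\end{theorem}

A sheaf $F$ is $m$-regular if $H^i(F(m-i))=0$ for all $i>0$. In that case
$F(m)$ is globally generated and has no higher cohomology. The
construction rests on the next result.

\begin{theorem}
\label{uniform}
Fix integers $\rho$, $C$ and a polynomial $H$. There is an $m_0$ such
that, for all $m\geq m_0$ and all torsion free $F\neq0$ with
$\rk F\leq\rho$ and $\mu_{\max}(F)\leq C$:
\begin{enumerate}
\item if $P_F\prec H$, then $h^0(F(m))<H(m)$;
\item if $P_F=H$, then $F$ is $m$-regular, and so $h^0(F(m))=H(m)$.
\end{enumerate}
\end{theorem}

Let $z_0,\dots,z_n$ be coordinates on $\PP^n$. We call
$M\subset\SO_{\PP^n}(a)^{\oplus k}$ \textit{monomial} if
$\bigoplus_mH^0(M(m))$ is spanned by elements $z^\beta e_j$, where
$e_1,\dots,e_k$ is the standard basis.

\begin{lemma}
\label{degen}
There are integers $a$, $k$ such that, for each $F$ as in theorem
\ref{uniform}, some monomial $M\subset\SO_{\PP^n}(a)^{\oplus k}$ satisfies
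\begin{equation}
\label{dom}
P_F=P_M,\qquad h^i(F(m))\leq h^i(M(m))\quad\text{for all $i$ and $m$.}
\end{equation}
\end{lemma}

\begin{proof}
Take $k=g\rho$, and $a$ with $(a+1)g>C+g\rho$.

\smallskip
\noindent\textbf{Step 1.} \textit{Projection to $\PP^n$.}
General sections $z_2,\dots,z_n$ of $\SO_X(1)$ cut out a smooth curve $Y$
along which the Harder--Narasimhan factors of $F$ are locally free.
Theorem \ref{GM}, applied to these factors, gives
$\mu_{\max}(F|_Y)\leq C+g\rho$. Hence $H^0(F|_Y(-a-1))=0$.

Choose sections $z_0,z_1$ with no common zero on $Y$. Then
$\pi=(z_0:\dots:z_n):X\to\PP^n$ is finite and flat of degree $g$, and $Y$
is the preimage of the line $\ell=\{z_2=\dots=z_n=0\}$. The sheaf
$G=\pi_*F$ is torsion free of rank at most $k$, it is locally free along
$\ell$, and $H^i(G(m))=H^i(F(m))$. Since $G|_\ell=\pi_*(F|_Y)$, we have
$G|_\ell\cong\bigoplus\SO_\ell(a_j)$ with all $a_j\leq a$.

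\smallskip
\noindent\textbf{Step 2.} \textit{Contraction towards $\ell$.}
Let $\Lambda=\{z_0=z_1=0\}\subset\PP^n$, and let
$\iota:U\to\PP^n\times\mathbb{A}^1$ be the inclusion of the complement of
$\Lambda\times0$. Define
$$
f:U\too\PP^n,\qquad f(z,\xi)=(z_0:z_1:\xi z_2:\dots:\xi z_n).
$$
For $\xi\neq0$ this is a linear automorphism, and for $\xi=0$ it is the
projection from $\Lambda$ to $\ell$. So $f^*G$ is torsion free, it is
locally free along $\xi=0$, and it restricts there to
$\bigoplus\SO(a_j)|_{\PP^n\setminus\Lambda}$.

Put $\mathcal{G}=\iota_*f^*G$. This sheaf is coherent: $f^*G$ embeds in
$\iota^*\mathcal{R}$ for some reflexive sheaf $\mathcal{R}$, and
$\iota_*\iota^*\mathcal{R}=\mathcal{R}$. It is torsion free, hence flat
over $\mathbb{A}^1$. As $\iota_*$ is left exact and $\Lambda$ is empty or
has codimension two in $\PP^n$,
$$
G_0:=\mathcal{G}/\xi\mathcal{G}\;\subset\;
\iota_*\big(f^*G|_{\xi=0}\big)
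=\bigoplus\SO_{\PP^n}(a_j)\;\subset\;\SO_{\PP^n}(a)^{\oplus k}.
$$
By flatness and semicontinuity, (\ref{dom}) holds with $G_0$ in place of
$M$.

\smallskip
\noindent\textbf{Step 3.} \textit{Passage to a fixed point.}
The torus that rescales the $z_i$ and the $e_j$ acts on the Quot scheme of
$\SO_{\PP^n}(a)^{\oplus k}$. The closure of the orbit of $G_0$ is
projective, so it contains a fixed point $M$. This $M$ is monomial,
because the $z^\beta e_j$ have distinct characters. Semicontinuity gives
(\ref{dom}).
\end{proof}

\begin{lemma}[Maclagan]
\label{antichain}
Any set of monomial subsheaves of $\SO_{\PP^n}(a)^{\oplus k}$ has finitely
many maximal elements, and each member lies in one of them.
\end{lemma}

\begin{proof}
The second assertion is the ascending chain condition. For the first, send
$M$ to the ideal of $\CC[z_0,\dots,z_n,e_1,\dots,e_k]$ generated by its
monomials $z^\beta e_j$. An inclusion of these ideals implies an inclusion
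of the sheaves. So it suffices to show that in any sequence
$I_1,I_2,\dots$ of monomial ideals of $\CC[y_1,\dots,y_l]$ there are $i<j$
with $I_j\subset I_i$.

For $\beta\in(\mathbb{N}\cup\{\infty\})^l$ let
$J_\beta=(y_1^{\beta_1},\dots,y_l^{\beta_l})$, where $y^\infty=0$. These
ideals decrease as $\beta$ grows, and every monomial ideal is the
intersection of finitely many of them. After passing to a diagonal
subsequence, for each $\beta$ the inclusion $I_j\subset J_\beta$ either
holds for all large $j$ or fails for all large $j$. Let $\Sigma$ be the
set of $\beta$ for which it fails. By Dickson's lemma (a subset of a
finite product of well-ordered sets has finitely many minimal elements)
there is one $i$ with $I_i\not\subset J_\beta$ for all $\beta\in\Sigma$.
Then $I_i$ is a finite intersection of ideals $J_\beta$ with
$\beta\notin\Sigma$, so it contains $I_j$ for large $j$.
\end{proof}

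\begin{proof}[Proof of theorem \ref{uniform}]
By lemma \ref{degen} it is enough to prove (1) and (2) for monomial
$M\subset\SO_{\PP^n}(a)^{\oplus k}$. Let $M_1,\dots,M_l$ be the maximal
ones among those with $P_M\prec H$. For large $m$ we have
$h^0(M_j(m))=P_{M_j}(m)<H(m)$ for all $j$, and the bound passes to
subsheaves. This proves (1). Those with $P_M=H$ are pairwise incomparable,
hence finite in number, and (2) follows from Serre vanishing.
\end{proof}

\begin{corollary}
\label{sections}
For all large $m$, every tensor $(E,\varphi,u)$ has the following
properties.
\begin{enumerate}
\item If it is semistable, then $E$ is $m$-regular, and every flag with
positive weights satisfies
$$
\sum_i\alpha_i\,h^0(E_i(m))\leq Q(E_\bullet,\alpha)(m).
$$
Equality holds exactly when the flag is admissible, and then all $E_i$ are
$m$-regular.
\item If it is not semistable, then some flag with small weights satisfies
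$$
\sum_i\alpha_i\big(P(m)-h^0((E/E_i)(m))\big)>Q(E_\bullet,\alpha)(m).
$$
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\tau\geq0$ be $(n-1)!$ times the coefficient of $x^{n-1}$ in
$\delta$, and let $\sigma=(d-s\tau)/r$. By Riemann--Roch, for any sheaf
$F$ and number $e$,
\begin{equation}
\label{RR}
P_F-(\rk F)\theta-e\delta
=\big(\deg F-\sigma\rk F-e\tau\big)\frac{x^{n-1}}{(n-1)!}
+\text{lower terms}.
\end{equation}
Take $m$ so large that theorem \ref{uniform} applies with $\rho=Ar$, a
fixed $C\geq\sigma+As\tau$, and every $H$ in the finite set
$$
\Pi=\{k\theta+e\delta:\ k,e\in\mathbb{Z},\ 0\leq k\leq Ar,\
0\leq e\leq As\}.
$$
To a flag with small weights attach the torsion free or possibly
non-torsion-free sheaf $F$ and the torsion free sheaf $G$ given by
$$
F=\bigoplus_iE_i^{\oplus\alpha_i},\qquad
G=\bigoplus_i(E/E_i)^{\oplus\alpha_i}.
$$
Both have rank at most $\rho$, and $P_F+P_G=|\alpha|P$. The set $\Pi$
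contains $P$, $Q=Q(E_\bullet,\alpha)$, and
$$
Q^*:=|\alpha|P-Q=(\rk G)\theta+(s|\alpha|-\epsilon)\delta .
$$

(1) Here $E$ is torsion free, and every $E'\subset E$ has
$P_{E'}\preceq(\rk E')\theta+s\delta$. So $\mu_{\max}(E)\leq C$ by
(\ref{RR}), and $E$ is $m$-regular. For small weights,
$F\subset E^{\oplus|\alpha|}$ has $\mu_{\max}(F)\leq C$ and
$P_F\preceq Q$. Therefore $h^0(F(m))\leq Q(m)$, with equality exactly when
$P_F=Q$, and in that case $F$ is $m$-regular. For arbitrary positive
weights, add up these statements for the $\alpha^{(j)}$ of lemma
\ref{small}, noting that each $E_i$ has positive weight in some
$\alpha^{(j)}$.

(2) The assertion is that $h^0(G(m))<Q^*(m)$. So we need a flag with small
weights such that $P_G\prec Q^*$ and $\mu_{\max}(G)\leq C$.

Suppose that $E$ has a nonzero torsion free quotient of slope less than
$\sigma$. The last Harder--Narasimhan factor $G$ of that quotient has
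$\mu_{\max}(G)=\mu(G)<\sigma$, so
$P_G\prec(\rk G)\theta$ by (\ref{RR}). Take $E_1=\ker(E\to G)$, which is
nonzero because $d/r\geq\sigma$, with weight $1$. Since
$(\rk G)\theta\preceq Q^*$, this flag works.

Otherwise take any flag with small weights and $P_F\succ Q$; one exists by
lemma \ref{small}. Then $P_G\prec Q^*$, so
$\deg G\leq\sigma\rk G+As\tau$ by (\ref{RR}). Our assumption gives
$\mu_{\min}(G)\geq\sigma$. Hence the first Harder--Narasimhan term
$G'\subset G$ satisfies
$$
\deg G'\leq\deg G-\sigma\rk(G/G')\leq\sigma\rk G'+As\tau ,
$$
and $\mu_{\max}(G)\leq C$.
\end{proof}

\section{GIT construction}
\label{secgit}

Fix $m$ as in corollary \ref{sections}, with $\theta(m)>0$ and
$\delta(m)>0$. Put $p=P(m)$ and $V=\CC^p$.

We use a standard representability result
\cite[7.7.8 and 7.7.9]{EGA}. Let $S$ be of finite type, and let
$\mathcal{F}$ be coherent and $\mathcal{A}$ locally free on $X\times S$.
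Then there is a coherent sheaf $\SQ$ on $S$ with
$\Hom(\mathcal{F}_T,\mathcal{A}_T\otimes N)=\Hom(\SQ_T,N)$, naturally in
$T\to S$ and in the quasi-coherent sheaf $N$ on $T$. Thus the projective
$S$-scheme
$\PHom(\mathcal{F},\mathcal{A}):=\operatorname{Proj}\operatorname{Sym}\SQ$
classifies line bundles $N$ with a map
$\mathcal{F}_T\to\mathcal{A}_T\otimes N$ that is nonzero on every slice.

Let $\Quot$ be the projective scheme of all quotients
$q:V\otimes\SO_X(-m)\to E$ with $P_E=P$, and let $\SE$ be the universal
quotient. The scheme
$$
Z=\PHom\big(\SE^{\otimes s},(\det\SE)^{\otimes b}\otimes\SD\big)
\too\Quot\times R
$$
classifies families of tensors equipped with such a quotient map. It is
proper over $R$, and $\glv$ acts on it by composition with $q$. A scalar
$\zeta$ acts trivially, since it is absorbed by the automorphisms $\zeta$
of $E_T$ and $\zeta^{s-rb}$ of $N$.

Let $J$ be the union of the finitely many components of $\Pic^d(X)$ met by
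$\det\SE$, let $\SP$ be a Poincar\'e bundle on $X\times J$, and put
$B=J\times R$. The Gieseker space is
$$
\bP=\PHom\big({\textstyle\bigwedge^r}V\otimes\SO,\ \SP(rm)\big)\times_B
\PHom\big(V^{\otimes s}\otimes\SO,\ \SP^{\otimes b}\otimes\SD(sm)\big).
$$
A point of $\bP$ over $(L,u)$ is a pair of nonzero linear maps, each up to
a scalar,
$$
\omega:{\textstyle\bigwedge^r}V\to H^0(L(rm)),\qquad
\Phi:V^{\otimes s}\to H^0(L^{\otimes b}\otimes D_u(sm)).
$$
Setting $L=\det E$, $\omega=\bigwedge^rq$ and
$\Phi=\varphi\circ q^{\otimes s}$ defines an equivariant morphism
$$
\gamma:Z\too\bP .
$$
Here is the meaning of $\omega$ in families, torsion being allowed. The
kernel $\mathcal{K}$ of $V\otimes\SO\to\SE(m)$ is flat over $\Quot$, with
torsion free slices. So it is locally free of rank $p-r$ away from a
closed set that has codimension at least two in each slice. Away from that
set, the wedge product gives
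$$
{\textstyle\bigwedge^r}V\otimes\SO\too
\det V\otimes(\det\mathcal{K})^{-1}=\det(\SE(m)).
$$
This map extends uniquely to $X\times\Quot$, because $\SO$ has depth at
least two along the closed set. At the generic point of each slice it is
$\bigwedge^rq$, which is nonzero.

Since $Z$ is proper over $R$, \textit{the morphism $\gamma$ is proper}.

Linearize the action of $\slv$ on $\bP$ in $\SO(n_1,n_2)$, where $n_1,n_2$
are positive integers proportional to $\theta(m),\delta(m)$. Over an
affine open $B'\subset B$, the scheme $\bP$ embeds equivariantly in the
product of $B'$ with two projective spaces, so the usual results of GIT
apply \cite{MFK,Se}. There are open sets $\bP^s\subset\bP^{ss}$ of
(properly) stable and semistable points, given on each fiber by the
Hilbert--Mumford criterion. There is a good quotient $\bP^{ss}\to W$, with
$W$ projective over $B$. The set $\bP^s$ is the preimage of an open set
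$W^s$, over which the fibers are single orbits. We call $z\in Z$
\textit{GIT-(semi)stable} if $\gamma(z)$ is, and write $Z^s\subset Z^{ss}$
for the resulting open sets.

For $z=(q,E,\varphi,u)$ and $V'\subset V$, let $E_{V'}$ be the saturation
of $q(V'\otimes\SO_X(-m))$ in $E$.

\begin{lemma}
\label{HM}
The point $z$ is GIT-(semi)stable if and only if
$$
w(V_\bullet,\alpha):=\sum_i\alpha_i\dim V_i-Q(E_{V_\bullet},\alpha)(m)
\;(\leq)\;0
$$
for all flags $0\neq V_1\subsetneq\dots\subsetneq V_t\subsetneq V$ with
positive rational weights.
\end{lemma}

\begin{proof}
Let $\lambda$ be a nontrivial one-parameter subgroup of $\slv$, with
weights $\lambda_1<\dots<\lambda_{t+1}$ and weight spaces $V^j$. Put
$V_i=V^1\oplus\dots\oplus V^i$ and
$\alpha_i=(\lambda_{i+1}-\lambda_i)/p$. Up to scaling $\alpha$, all the
weighted flags in the statement arise in this way. Let
$\Delta=\sum\alpha_i\dim V_i$. As $\det\lambda=1$, we have
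$\lambda_j=\Delta-p\sum_{i\geq j}\alpha_i$. So a $k$-tuple $v$ of weight
vectors has total weight $k\Delta-p\sum\alpha_ik_i(v)$, where $k_i(v)$ is
the number of its entries in $V_i$.

The Hilbert--Mumford criterion reads
$n_1\mu_\omega+n_2\mu_\Phi\,(\leq)\,0$, where $\mu_\omega$ and $\mu_\Phi$
are the least total weights of tuples on which $\omega$ and $\Phi$ are
nonzero. Note that $V_i$ spans the generic fiber of $E_{V_i}(m)$. Now
$\omega(v)\neq0$ means that $q(v)$ is a basis at $\eta$. This forces
$k_i(v)\leq\rk E_{V_i}$, and a basis built up along the flag gives
equality for all $i$. For $\Phi$ we have $k_i(v)\leq\nu_i(q(v))$, so
$\Phi(v)\neq0$ forces $\sum\alpha_ik_i(v)\leq\epsilon$. Expanding
multilinearly a tuple that realizes $\epsilon$ shows that this bound is
attained. Therefore
$$
\mu_\omega=r\Delta-p\sum_i\alpha_i\rk E_{V_i},\qquad
\mu_\Phi=s\Delta-p\,\epsilon(E_{V_\bullet},\alpha).
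$$
Since $r\theta(m)+s\delta(m)=p$, we get
$\theta(m)\mu_\omega+\delta(m)\mu_\Phi=p\,w(V_\bullet,\alpha)$.
\end{proof}

\begin{theorem}
\label{compare}
A point $(q,E,\varphi,u)\in Z$ is GIT-(semi)stable if and only if
$(E,\varphi,u)$ is (semi)stable and $V\to H^0(E(m))$ is bijective. At a
point of $Z^{ss}$, the rule $V_i=H^0(E_i(m))$ matches the admissible flags
of $E$ with the flags of $V$ that have $w=0$, the weights being positive
and rational. Its inverse is $E_i=E_{V_i}$.
\end{theorem}

\begin{proof}
\textbf{Step 1.} Suppose that the point is GIT-semistable. Given a flag
$E_\bullet$ with small weights, let $V_i$ be the kernel of
$V\to H^0((E/E_i)(m))$. Then $V_i\neq V$ and $E_{V_i}\subset E_i$. By the
deletion rules, $w\leq0$ remains true when terms are repeated or zero, or
have weight zero. Enlarging the terms cannot decrease their ranks or
$\epsilon$, and $\theta(m),\delta(m)>0$. Hence
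\begin{align*}
\sum_i\alpha_i\big(p-h^0((E/E_i)(m))\big)
&\leq\sum_i\alpha_i\dim V_i\\
&\leq Q(E_{V_\bullet},\alpha)(m)\leq Q(E_\bullet,\alpha)(m).
\end{align*}
By corollary \ref{sections}(2) the tensor is semistable, and so
$h^0(E(m))=p$. A nonzero kernel $V_1$ of $V\to H^0(E(m))$ would have
$w=\dim V_1>0$. Thus this map is bijective.

\smallskip
\noindent\textbf{Step 2.} Suppose that the tensor is semistable and
$V=H^0(E(m))$. Given a flag $V_\bullet$ with positive weights, put
$E_i=E_{V_i}\neq0$. As $V_i\subset H^0(E_i(m))$,
$$
w(V_\bullet,\alpha)\leq
\sum_i\alpha_ih^0(E_i(m))-Q(E_\bullet,\alpha)(m)\leq0 .
$$
The second inequality is corollary \ref{sections}(1), after merging equal
terms and deleting those equal to $E$. So the point is GIT-semistable.

If $w=0$, then $V_i=H^0(E_i(m))$ for all $i$. The $E_i$ are then distinct
and proper, and by the same corollary they form an admissible flag.
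Conversely, the terms of an admissible flag are $m$-regular, so the spaces
$V_i=H^0(E_i(m))$ satisfy $E_{V_i}=E_i$ and $w=0$.

Finally, a semistable tensor is stable exactly when it has no admissible
flag, and by lemma \ref{small} only integral weights need be considered.
By what we just proved, this means that the point is GIT-stable.
\end{proof}

\section{Proof of theorem \ref{main}}
\label{secproof}

\begin{proof}[Proof of theorem \ref{main}]
The morphism $\gamma:Z^{ss}\to\bP^{ss}$ is proper, by base change. It is
also injective. Indeed, $\omega$ gives the Pl\"ucker coordinates of $q$ at
$\eta$, and these determine $\ker q$ because $E$ is torsion free; then
$\Phi$ determines $\varphi$ because $q$ is surjective. So this morphism is
finite, and the composite $h:Z^{ss}\to W$ is affine. Define
$$
\FM_\delta=\Spec_W\big(h_*\SO_{Z^{ss}}\big)^{\slv}.
$$
Locally on $W$ this is the quotient of an affine scheme by a reductive
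group. Hence $Z^{ss}\to\FM_\delta$ is a good quotient, and in particular a
surjective categorical quotient. A finite equivariant morphism of affine
schemes induces a finite morphism of quotients, so $\FM_\delta$ is finite
over $W$. It is therefore projective over $B$, which is open and closed in
$\Pic^d(X)\times R$.

Since scalars act trivially, $\slv$ and $\glv$ have the same orbits and
the same invariant morphisms. By theorem \ref{compare}, the orbits in
$Z^{ss}$ and $Z^s$ are the isomorphism classes of semistable and stable
tensors. Let $\FM^s_\delta$ be the preimage of $W^s$. It is open, its
preimage in $Z^{ss}$ is $Z^s$, and the fibers of $Z^s\to\FM^s_\delta$ are
single orbits because $\gamma$ is injective and equivariant.

Consider a family of semistable tensors over $T$. Its slices are
$m$-regular, so the direct image of $E_T(m)$ on $T$ is locally free of
rank $p$, commutes with base change, and generates $E_T(m)$. Local frames
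give morphisms from open subsets of $T$ to $Z$, which land in $Z^{ss}$ by
theorem \ref{compare}. On overlaps they differ by $\glv$-valued functions,
so their composites to $\FM_\delta$ glue. This defines a natural
transformation $\SM_\delta\to\FM_\delta$.

Any natural transformation from $\SM_\delta$ to a scheme $S$, applied to
the universal family on $Z^{ss}$, gives an invariant morphism
$Z^{ss}\to S$. This factors uniquely through $\FM_\delta$. The
factorization is compatible with every family, because every family is
locally pulled back from $Z^{ss}$. Thus $\FM_\delta$ corepresents
$\SM_\delta$. The same argument on $Z^s$ shows that $\FM^s_\delta$
corepresents $\SM^s_\delta$.
\end{proof}

It remains to describe S-equivalence. Let $(E_\bullet,\alpha)$ be an
admissible flag of a semistable tensor. Put $E_0=0$, $E_{t+1}=E$,
$\gr_i=E_i/E_{i-1}$ and $\gr E=\bigoplus\gr_i$, so that
$\det\gr E=\det E$. For $I=(i_1,\dots,i_s)\in\{1,\dots,t+1\}^s$ let
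$\alpha(I)=\sum_j\sum_{i\geq i_j}\alpha_i$. Then $\epsilon$ is the largest
$\alpha(I)$ for which $\varphi$ is nonzero on
$E_{i_1}\otimes\dots\otimes E_{i_s}$. Lowering an index increases
$\alpha(I)$, so when $\alpha(I)=\epsilon$ the map $\varphi$ descends to
$\gr_{i_1}\otimes\dots\otimes\gr_{i_s}$. Let $\gr\varphi$ be the sum of
these maps, extended by zero on the other summands.

The tensor $(\gr E,\gr\varphi,u)$ is called an \textit{admissible
deformation} of $(E,\varphi,u)$. All admissible deformations come from
rational weights, since admissibility and the set of maximizing $I$ are
prescribed by linear equations and strict inequalities in $\alpha$ with
rational coefficients.

\begin{proposition}
\label{sequiv}
An admissible deformation of a semistable tensor is semistable and
S-equivalent to it. Passing repeatedly to a nonisomorphic admissible
deformation leads, in finitely many steps, to a tensor isomorphic to all
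its admissible deformations. Up to isomorphism this final tensor does not
depend on the choices. Two semistable tensors are S-equivalent if and only
if their final tensors are isomorphic.
\end{proposition}

\begin{proof}
We use three facts of GIT. The limit of a semistable point under a
one-parameter subgroup is semistable exactly when the Hilbert--Mumford
weight is zero. Each fiber of a good quotient contains exactly one closed
orbit \cite{MFK}. Every other point of the fiber has a limit in that orbit
under some one-parameter subgroup \cite[Theorem 1.4]{Ke}. As
$\gamma:Z^{ss}\to\bP^{ss}$ is finite and injective, limits can be computed
in $\bP^{ss}$.

Let $z\in Z^{ss}$, and let $\lambda$ have weight zero at $z$. We keep the
notation of the proof of lemma \ref{HM}. By theorem \ref{compare},
$V_i=H^0(E_i(m))$ for an admissible flag, and every admissible flag with
rational weights occurs, up to scaling. Since $V_i$ generates $E_i(m)$,
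the map $q$ induces surjections $V^i\otimes\SO_X(-m)\to\gr_i$. Their sum
and $\gr\varphi$ define a point $z_0\in Z$.

The two maps making up $\gamma(z_0)$ are the parts of lowest weight of
$\omega$ and $\Phi$. For $\Phi$ this is the definition of $\gr\varphi$.
For $\omega$ it says that a block triangular determinant is the product of
the determinants of its diagonal blocks. Hence
$\gamma(z_0)=\lim_{\xi\to0}\gamma(z)\cdot\lambda(\xi)$.

So the admissible deformations are the tensors given by the limits of $z$
in $Z^{ss}$ under nontrivial one-parameter subgroups. In particular they
are semistable, and have the same image in $\FM_\delta$ as $z$. A limit
outside the orbit of $z$ has an orbit of smaller dimension, so the process
stops. By the third fact it stops at a closed orbit, and the second fact
gives the remaining assertions.
\end{proof}

\end{document}
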